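\documentclass[a4paper]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry, enumitem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\newtheorem{ex}[defn]{Example}

\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{thm*}{Theorem}

\newcommand{\Znum}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Spec}{Spec}
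\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cone}{cone}

\title{Homological mirror symmetry for oriented log symplectic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article proves homological mirror symmetry for every closed oriented log symplectic surface with non-empty degeneracy locus. We construct an $A_\infty$-category whose morphism complexes are Kirchhoff-Lukat's log Floer complexes, and we identify its split closure with the matrix factorisations of an explicit Landau--Ginzburg model. Each degeneracy circle is mirror to a singularity at which two orbifold lines and one odd line meet. The odd line accounts for the logarithmic classes in Floer cohomology.
\end{abstract}

\maketitle

MSC codes: 53D37, 53D17, 53D40, 14F08

Keywords: log symplectic structures, Fukaya categories, mirror symmetry

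\tableofcontents

\section{Introduction}
Homological mirror symmetry identifies the Fukaya category of a symplectic manifold with a category of sheaves or matrix factorisations. There is a continuing effort to carry this duality over to Poisson and generalized complex manifolds. One approach passes through symplectic groupoids \cite{Pas24,BG22}. Another treats generalized complex tori, whose type is constant \cite{ACHRW26}. When the rank of the Poisson structure jumps, it is not clear in advance what either side of the duality should be.

Kirchhoff-Lukat \cite{KL22} proposed log symplectic surfaces as the model case. These carry a Poisson bivector which vanishes linearly along a union $Z$ of circles. She defined \emph{log Floer cohomology} for curves crossing $Z$, and showed that for a single curve it gives the log de Rham cohomology. Her article ends with the question behind the programme: does homological mirror symmetry extend to structures that are neither symplectic nor complex? Here we prove that it does in the model case, for every genus and every arrangement of circles.

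In Section \ref{sec:surf}, we fix a finite set $S\subset Z$ of points at which curves may cross $Z$. Any finite family of curves transverse to $Z$ is covered by a suitable $S$. Blowing up $S$ produces an ordinary symplectic surface, which is a canonical form of the surgery used in \cite{KL22}.

In Section \ref{sec:fuk}, we construct the log Fukaya category. Its objects are curves with a local system and a \emph{residue} at the crossing points.

\begin{thm*}\textbf{\emph{(Theorem \ref{thm:fuk})}}
There is an $A_\infty$-category $\cF(M,S)$ in which the morphism complex between two transverse embedded curves is their log Floer complex. Hamiltonian isotopic curves are quasi-isomorphic, and the endomorphism ring of an embedded curve is its log de Rham cohomology ring.
\end{thm*}

In Section \ref{sec:mirror}, we build the mirror $(Y^{\log},W)$ from the bipartite graph of the surface. A symplectic component other than a disc contributes a toric Calabi--Yau threefold, and a disc contributes a term to the potential. A circle containing $r$ points of $S$ contributes the product of a plane with
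\[
\big[\Spec \Lambda[a,b,\epsilon]/(ab,\,a\epsilon,\,b\epsilon)\,\big/\,\mu_r\big],
\]
where $\Lambda$ is the Novikov field, $a$ and $b$ both have weight one, and $\epsilon$ is odd. The two even branches correspond to the two sides of the circle, and the characters of $\mu_r$ to its marked points. The odd branch produces the logarithmic classes.

In Section \ref{sec:hms}, we prove the main result.

\begin{thm*}\textbf{\emph{(Theorem \ref{thm:main})}}
Let $M$ be a closed connected oriented log symplectic surface with $Z\neq\emptyset$, and let $S\subset Z$ be a finite set meeting every circle. There is a quasi-equivalence
\[
D^\pi\cF(M,S)\simeq \MF(Y^{\log},W).
\]
It identifies the crossings of a curve through the points of $S$ with the weight spaces of the mirror factorisation along the singular locus.
\end{thm*}

For example, a torus with parallel essential degeneracy circles is mirror to a cycle of orbifold projective lines with an odd line attached at each node.

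The proof builds on the theory of ordinary punctured surfaces. We use the gluing and classification theorems of \cite{DK18,HKK17,AS21} and mirror symmetry for punctured spheres \cite{AAEKO13}, all of which are stated below. Nodal orbifold curves appear as mirrors of punctured surfaces in \cite{STZ14,LP18}. The use of Zariski descent on an annulus in Lemma \ref{lem:descent} is due to Pascaleff and Sibilla \cite{PS19}; see also \cite{Lee16}. The introduction of \cite{PS19} predicts that stops are mirror to orbifold compactifications, and Proposition \ref{prop:single} proves the version of this that we need. Finally, $A_\infty$-operations on log Floer complexes were announced in \cite{KL22} for a sequel. We have not compared ours with those.

\section{Log symplectic surfaces and their unfoldings}\label{sec:surf}
\subsection{Markings}
Throughout, $(M,\pi)$ is a closed connected oriented log symplectic surface with $\omega=\pi^{-1}$ and non-empty degeneracy locus $Z=\bigsqcup_i Z_i$. By \cite{Rad02}, there are coordinates near $Z_i$ in which
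\begin{equation}\label{eq:normal}
\omega=\frac{dx\wedge d\theta}{c_i\,x},\qquad c_i>0 .
\end{equation}
A \emph{symplectic component} will mean the closure $\Sigma$ of a component of $M\setminus Z$, always oriented by $\omega$. It is positive or negative according to whether this agrees with the orientation of $M$. Let $M_+$ and $M_-$ be the disjoint unions of the positive and of the negative components. Every $Z_i$ borders one of each. Radko's classifying data are the resulting bipartite graph labelled by genera, the modular periods and the regularised volume; see \cite[Section 2]{KL22}.

Contracting \eqref{eq:normal} with the outward normal gives a negative multiple of $d\theta$ on either side of $Z_i$. Hence
\begin{equation}\label{eq:orient}
\text{$M_+$ and $M_-$ induce the same boundary orientation on $Z$.}
\end{equation}

\begin{defn}
A \emph{marking} is a finite set $S\subset Z$ such that $r_i:=|S\cap Z_i|\geq1$ for all $i$.
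\end{defn}

\subsection{The unfolding}
Blow-ups of Poisson structures go back to \cite{Pol97}, and real blow-ups are used in log symplectic geometry in \cite{GL14}. We need only the simplest instance.

\begin{defn}
The \emph{unfolding} $\sigma:\tM\to M$ is the real projective blow-up of $M$ at $S$, with the proper transform of $Z$ removed. Thus $\tM=(M\setminus Z)\cup\bigcup_{q\in S}E_q$, where $E_q\cong\mathbb{R}$ is the set of lines in $T_qM$ transverse to $Z$.
\end{defn}

\begin{prop}\label{prop:unfold}
\begin{enumerate}[label=(\roman*)]
\item The form $\sigma^*\omega$ extends to a symplectic form on $\tM$.
\item $\tM$ is the completion of a compact connected surface with boundary, in which the $E_q$ are disjoint arcs. Cutting along them gives $M_+\sqcup M_-$, with each point of $S$ widened to a boundary interval.
\item An immersed curve $\alpha$ which is transverse to $Z$ and meets it only in $S$ lifts to an immersed curve $\tilde\alpha$ in $\tM$. The lifts are exactly the immersed curves transverse to all $E_q$.
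\item Hamiltonian isotopies of $M$ lift to Hamiltonian isotopies of $\tM$.
\end{enumerate}
\end{prop}
\begin{proof}
Near $E_q$ the map $\sigma$ is $(x,y)\mapsto(x,\theta_q+xy)$. So $\sigma^*\omega=c_i^{-1}dx\wedge dy$, which proves (i).

Cutting along the $E_q$ gives the oriented real blow-ups of the symplectic components at their marked points, with the closed boundary arcs lying over $Z$ deleted. Near each deleted arc the area is infinite. Therefore $\tM$ has finite type, and the lines $E_q$ divide its ends into sectors of infinite area. Moser's argument on these sectors makes the ends and the lines cylindrical, which proves (ii).

A curve through $q$ transverse to $Z$ is locally a graph $\theta=\theta_q+xf(x)$ with $f$ smooth, and it lifts to $y=f(x)$. This gives (iii). Finally, a Hamiltonian isotopy fixes $Z$ pointwise, so it lifts to $\tM$. If $H$ generates it, then $\sigma^*H$ generates the lift on a dense set, and hence everywhere.
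\end{proof}

\subsection{Crossing lunes}
Let $\alpha,\beta$ be transverse embedded curves as in Proposition \ref{prop:unfold}(iii). The log Floer differential of \cite{KL22} counts \emph{crossing lunes}. These are maps $w$ from a bigon to $M$, with one side on $\alpha$, one side on $\beta$, and convex corners in $M\setminus Z$. Such a map collapses finitely many arcs, each joining the two sides, to points of $\alpha\cap\beta\cap Z$, and $x\circ w$ vanishes to first order along these arcs. Elsewhere it is an immersion into $M\setminus Z$ which respects the orientation given by $\omega$. We consider lunes up to reparametrisation away from the collapsed arcs.

\begin{lem}\label{lem:lunes}
Composition with $\sigma$ is an area-preserving bijection from immersed bigons with convex corners between $\tilde\alpha$ and $\tilde\beta$ to crossing lunes between $\alpha$ and $\beta$.
\end{lem}
\begin{proof}
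Let $w$ be an immersed bigon in $\tM$. Then $w^{-1}(E_q)$ is a compact $1$-manifold immersed in the line $E_q$. So each component is an arc and is mapped injectively. Each of $\tilde\alpha,\tilde\beta$ meets $E_q$ at most once, so the ends of this arc lie on different sides of the bigon, and $q\in\alpha\cap\beta$. Hence $\sigma\circ w$ is a crossing lune.

Conversely, let $w$ be a crossing lune. A neighbourhood of a collapsed arc is foliated by the arcs $\{x\circ w=x_0\}$. For $x_0\neq0$, such an arc is immersed in a short interval of $\{x=x_0\}$, so it is embedded as the segment between $\alpha$ and $\beta$. In the coordinates $(x,y)$, these segments and their limit in $E_q$ fill a quadrilateral. The limit has positive length because $\alpha$ and $\beta$ are transverse at $q$. Replacing each such neighbourhood by its quadrilateral gives the unique immersed bigon over $w$. The areas agree by Proposition \ref{prop:unfold}(i).
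\end{proof}

\section{The log Fukaya category}\label{sec:fuk}
We work over the Novikov field $\Lambda$ with complex coefficients, which is algebraically closed. All categories are $\Znum/2$-graded dg or $A_\infty$-categories, and all limits are homotopy limits. We write $D^\pi$ for the split-closed triangulated envelope, $\Mod$ for the category of all modules, and $\Vect$ for complexes with finite-dimensional cohomology. Categories of perfect complexes are folded to be $\Znum/2$-graded. Recall that for any object $X$ of $D^\pi\cC$, the sum $X\oplus X[1]$ is quasi-isomorphic to a twisted complex over $\cC$.

\subsection{Marked surfaces}
A \emph{marked surface} is a compact oriented surface $\Sigma$ without closed components, together with a finite set $Q\subset\partial\Sigma$ of \emph{stops}. A boundary circle without stops is \emph{free}.

Let $\cW(\Sigma,Q)$ be the split-closed partially wrapped Fukaya category, in the $\Znum/2$-graded form of \cite[Sections 2 and 4]{AS21}. We omit $Q$ when it is understood. Among the objects are oriented arcs with ends in $\partial\Sigma\setminus Q$. There are also oriented closed immersed curves in the completion, with spin structures and unitary local systems. These curves must be \emph{unobstructed}, meaning that they lift to properly embedded lines in the universal cover. Reversing an orientation acts as the shift. The \emph{linking arc} $\ell_q$ is the small arc which cuts off the stop $q$, oriented parallel to the boundary.

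We use the following known results.

\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} \cite[Section 3]{HKK17}, \cite[Section 4]{AS21}, \cite{GPS24}. The category $\cW(\Sigma,Q)$ is generated by any system of disjoint arcs which cuts $\Sigma$ into discs with at most one stop each. The morphisms between these arcs are spanned by the identities and the boundary chords avoiding $Q$, and they compose by concatenation. If each disc has exactly one stop, the higher products vanish. The category is smooth, and it is proper if no boundary circle is free. Removing stops is the quotient by their linking arcs.

\item\label{W2} \cite{DK18}, \cite[Section 3]{HKK17}, \cite{GPS24}. Suppose that $m$ disjoint arcs divide $\Sigma$ into $\Sigma'$ and $\Sigma''$, each arc leaving a new stop on both sides. Then restriction of modules gives
\[
\Mod\cW(\Sigma)\simeq\Mod\cW(\Sigma')\times_{(\Mod\Lambda)^m}\Mod\cW(\Sigma''),
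\]
where the functors to $(\Mod\Lambda)^m$ are evaluation on the cutting arcs.

\item\label{W3} \cite[Theorem 4.3]{HKK17}, in the form of \cite[Section 4]{AS21}. Every twisted complex of arcs is quasi-isomorphic to a finite direct sum of immersed arcs and unobstructed closed curves with local systems.
\end{enumerate}

\subsection{Residues}
Let $s:\cC\to\cD$ be an $A_\infty$-functor to a dg category. The complexes $\hom_\cD(sX,sY)$ form a $\cC$-bimodule. Its trivial extension has morphism spaces
\begin{equation}\label{eq:ext}
\hom_\cC(X,Y)\oplus\epsilon\hom_\cD(sX,sY),
\end{equation}
with $\epsilon$ odd. Operations without an $\epsilon$-input are those of $\cC$, operations with one are the bimodule operations, and all others vanish. For every even cocycle $N\in\hom_\cD(sX,sX)$, the element $\epsilon N$ solves the Maurer--Cartan equation. It can be inserted at most once in any operation, so no question of convergence arises.

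\begin{defn}
The category $\cC[s]$ has the pairs $(X,N)$ as objects and \eqref{eq:ext} as morphisms, with the operations deformed by the elements $\epsilon N$. We call $N$ the \emph{residue}.
\end{defn}

\begin{lem}\label{lem:residue}
We have $\cC[s]\simeq\cC\times_\cD\Fun(\Lambda[z],\cD)$. Suppose moreover that $\cC$ and $\cD$ are split-closed and triangulated, and that a full subcategory $\cC_0$ contains $X\oplus X[1]$ up to quasi-isomorphism for every $X\in\cC$. Then $D^\pi(\cC_0[s])\simeq\cC[s]$.
\end{lem}
\begin{proof}
The construction is functorial in quasi-equivalences, so we may assume that $\cC$ and $s$ are dg. The morphism complex from $(X,N)$ to $(Y,N')$ is then the homotopy fibre of
\[
\hom_\cC(X,Y)\to\hom_\cD(sX,sY),\qquad f\mapsto N's(f)-s(f)N .
\]
Since $\Lambda[z]$ is a free algebra, this describes the objects and morphisms of the fibre product. Under the additional hypotheses the fibre product is split-closed and triangulated. Every $(X,N)$ is a summand of $(X,N)\oplus(X,N)[1]$, which is quasi-isomorphic to an object of $\cC_0[s]$.
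\end{proof}

\subsection{Definition and comparison with log Floer cohomology}
A \emph{brane} in $(M,S)$ is a closed oriented immersed curve $\alpha$ with a spin structure and a unitary local system. We require that $\alpha$ is transverse to $Z$ and meets it only in $S$, and that $\tilde\alpha$ is self-transverse and unobstructed. If $\alpha$ is embedded and meets $Z$, then unobstructedness is automatic: $\tilde\alpha$ is embedded and meets some $E_q$ exactly once.

Let $\cF^{\red}(M,S)\subset\cW(\tM)$ be the full subcategory of finite direct sums of lifts of branes. Orient $E_q$ as a linking arc of $M_+$, and define the \emph{crossing functor}
\[
s=(s_q)_{q\in S}:\cF^{\red}(M,S)\to\Vect^S,\qquad s_q(\alpha)=\hom(E_q,\tilde\alpha).
\]
The complex $s_q(\alpha)$ contains one fibre of the local system for each passage of $\alpha$ through $q$. Its parity records the direction of the passage.

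\begin{defn}
The \emph{log Fukaya category} is $\cF(M,S):=\cF^{\red}(M,S)[s]$.
\end{defn}

Operations without $\epsilon$ count polygons in $\tM$, which project to polygons that may pass through points of $S$. The remaining operations are built from polygons with one side on some $E_q$, which project to polygons with a corner at $q$. For an embedded curve, a residue is an endomorphism of the local system at each crossing point, as for a logarithmic connection.

\begin{thm}\label{thm:fuk}
Let $\alpha,\beta$ be embedded branes with trivial local systems of rank one and zero residues.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha$ and $\beta$ are transverse, then $\hom_{\cF(M,S)}(\alpha,\beta)$ is their log Floer complex over $\Lambda$. That is, it has basis $\alpha\cap\beta$, the points in $Z$ span a direct summand with zero differential, and the differential on the other points counts crossing lunes with signs and area weights.
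\item The image of $\alpha$ under any Hamiltonian isotopy of $M$ is quasi-isomorphic to $\alpha$.
\item There is a ring isomorphism $H^*\hom(\alpha,\alpha)\cong H^*(\alpha,\log \alpha\cap Z)\otimes_{\mathbb R}\Lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
The lifts meet exactly over $(\alpha\cap\beta)\setminus Z$, because the curves have different slopes at their common points in $Z$. By Lemma \ref{lem:lunes}, the differential on the first summand of \eqref{eq:ext} counts crossing lunes. The complex $s_q(\alpha)$ is one-dimensional for $q\in\alpha$ and zero otherwise. So the second summand has basis $\alpha\cap\beta\cap Z$ and zero differential. This proves (i).

By Proposition \ref{prop:unfold}(iv), Hamiltonian isotopic branes are quasi-isomorphic in $\cF^{\red}(M,S)$. Applying the inclusion functor into $\cF(M,S)$ gives (ii).

If $\alpha$ meets $Z$ in $k$ points, its endomorphism ring is $H^*(S^1;\Lambda)\oplus\epsilon\Lambda^k$. The ideal $\epsilon\Lambda^k$ is purely odd, so all products of odd classes vanish. The log cohomology ring likewise consists of the unit and $k+1$ odd classes with zero products.
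\end{proof}

\begin{rmk}
\begin{enumerate}[label=(\roman*)]
\item In \cite{KL22} the lunes are counted modulo $2$, after perturbing $\beta$ by an admissible Hamiltonian. By Theorem \ref{thm:fuk}, any Hamiltonian perturbation which achieves transversality will do.
\item All generators in $Z$ are given degree $1$ in \cite{KL22}. Ours have degree $1$ when the curves cross $Z$ in the same direction and degree $0$ otherwise, as they must if orientation reversal is to be the shift. The differential is unaffected.
\item If $S\subset S'$, then $\cF(M,S)$ is a full subcategory of $\cF(M,S')$. Indeed, the first argument in Lemma \ref{lem:lunes} shows that a polygon whose boundary avoids $E_q$ avoids it altogether.
\end{enumerate}
\end{rmk}

\section{The mirror Landau--Ginzburg model}\label{sec:mirror}
Let $R$ be an algebra with a $\mu_r$-action and an invariant even element $W$. We write $\MF([\Spec R/\mu_r],W)$ for the split closure of the dg category of finitely generated projective equivariant $\Znum/2$-graded modules with an odd endomorphism of square $W$. On a smooth variety with $W\neq0$, the category $\MF$ is the split-closed singularity category of $W^{-1}(0)$ \cite{Orl04}. We often omit $W$ from the notation.

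Let $K$ be the factorisation of $uv$ on $\Aff^2$ corresponding to the divisor $\{u=0\}$. For $V$ a smooth affine quotient as above, Kn\"orrer periodicity \cite{Orl04,Pre11} says that tensoring with $K$ is an equivalence
\[
\MF(V,W)\simeq\MF(V\times\Aff^2,W+uv).
\]
It commutes with pullback in $V$. For such $V$ we also have $\MF(V,0)=\Perf V$.

\subsection{Charts for the symplectic components}
A \emph{leg} is a copy of
\[
U=\Spec\Lambda[t^{\pm1},u,v],\qquad W=uv,
\]
so that $\MF(U)\simeq\Perf\Lambda[t^{\pm1}]$. Exchanging $u$ and $v$ takes $K$ to $K[1]$, so it acts on this category as the shift.

Let $P_n$ be the sphere with $n$ free boundary circles $p_j$, $j\in\Znum/n$. Choose disjoint arcs $L_j$ from $p_{j-1}$ to $p_j$ which cut it into two discs.

\begin{thm}\emph{(\cite{AAEKO13})}\label{thm:aaeko}
For $n\geq3$ there is a smooth toric Calabi--Yau threefold $X_n$, with a function $W$ whose zero divisor is the sum of its toric divisors $H_j$, $j\in\Znum/n$, such that the following hold. The critical locus of $W$ consists of $n-3$ projective lines and the $n$ affine lines $H_j\cap H_{j+1}$. There is a quasi-equivalence
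\[
\cW(P_n)\simeq\MF(X_n),\qquad L_j\mapsto\mathcal O_{H_j}.
\]
The endomorphism ring of $\mathcal O_{H_j}$ is $\Lambda[x,y]/(xy)$, where $x,y$ are the coordinates on the two critical affine lines in $H_j$.
\end{thm}

Let $U_j\subset X_n$ be the complement of all toric divisors except $H_j$ and $H_{j+1}$. We identify it with a leg so that $H_{j+1}=\{u=0\}$, $H_j=\{v=0\}$, and $t$ restricts to the coordinate on the affine line $H_j\cap H_{j+1}$.

For $n=2$, set $X_2=U$, with legs $U_1,U_2$ given by the coordinates $(t,u,v)$ and $(t^{-1},v,u)$. The equivalence $\cW(P_2)\simeq\Perf\Lambda[t^{\pm1}]\simeq\MF(X_2)$ again takes $L_j$ to $\mathcal O_{H_j}$.

\subsection{Charts for the degeneracy circles}
To the circle $Z_i$ with $r=r_i$ marked points we assign
\begin{equation}\label{eq:node}
\big[\Spec\Lambda[a,b,\epsilon,u,v]/(ab,a\epsilon,b\epsilon)\,\big/\,\mu_r\big],
\qquad W=uv+\delta_+a^r+\delta_-b^r .
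\end{equation}
Here $\epsilon$ is odd with $\epsilon^2=0$. The group acts with weight one on $a$ and $b$, and trivially on $\epsilon,u,v$. We put $\delta_\pm=1$ if the adjacent component of $M_\pm$ is a disc, and $\delta_\pm=0$ otherwise. If $\delta_+=0$, the open set $\{a\neq0\}$ is a leg with $t=a^{-r}$. If $\delta_-=0$, then $\{b\neq0\}$ is a leg with $t=b^{-r}$.

\begin{defn}\label{def:mirror}
Take the chart \eqref{eq:node} for each circle $Z_i$. For each symplectic component $\Sigma$ other than a disc, of genus $g$ with $d$ boundary circles, take the chart $X_{2g+d}$. Glue $2g$ of its legs in pairs by
\[
(t',u',v')=(t^{-1},v,u).
\]
Identify the other $d$ legs with the legs of the charts of the adjacent circles, using $\{a\neq0\}$ if $\Sigma$ is positive and $\{b\neq0\}$ if it is negative. The resulting diagram is the \emph{mirror} $(Y^{\log},W)$, and $\MF(Y^{\log})$ is the limit of the categories of matrix factorisations over it.
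\end{defn}

An object is thus a factorisation on each chart, together with a quasi-isomorphism over each identified leg. The definition involves a choice of which legs to pair, and any choice will do. After completion along their critical curves the charts glue to a formal superstack, but we use only the diagram.

Let $Y$ be obtained from $Y^{\log}$ by setting $\epsilon=0$. It is the union of one smooth piece $Y_\Sigma$ for each symplectic component. This piece consists of the corresponding branches of the charts \eqref{eq:node} and, unless $\Sigma$ is a disc, the chart $X_{2g+d}$. Let $Y_\pm$ be the disjoint union of the pieces of a given sign. They meet along
\[
D=\{a=b=0\}=\bigsqcup_i B\mu_{r_i}\times\Aff^2 .
\]

Put $\cA_r=[\Spec\Lambda[a]/\mu_r]$, and let $\Lambda_j$, $j\in\Znum/r$, be its simple sheaves at the origin. Index them so that $\Ext^1(\Lambda_j,\Lambda_{j+1})\neq0$. For a factorisation $F$ of $0$ or of $a^r$ on $\cA_r$, the Koszul resolution identifies the complexes $\hom(\Lambda_j,F)$ with the weight spaces of $F|_{a=0}$, up to a common shift. We label the weights by $j$ accordingly.

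Number the points $q_j$ of $S\cap Z_i$ cyclically in the direction of the boundary chords. By \eqref{eq:orient}, this direction is the same for $M_+$ and $M_-$. Matching $q_j$ with the $j$-th weight identifies $\MF(D)$ with $\Vect^S$. We denote restriction to $D$ by $\res$.

\begin{prop}\label{prop:B}
There are quasi-equivalences
\[
\MF(Y)\simeq\MF(Y_+)\times_{\Vect^S}\MF(Y_-),\qquad \MF(Y^{\log})\simeq\MF(Y)[\res].
\]
\end{prop}
\begin{proof}
Limits commute with one another, and $\cC[s]$ is a limit by Lemma \ref{lem:residue}. Restriction from \eqref{eq:node} to a leg factors through the corresponding branch of $\{\epsilon=0\}$. So it suffices to treat a single chart \eqref{eq:node}. There, the first statement is Lemma \ref{lem:patch} in the appendix.

For the second, write the ring of the chart as $R\oplus\epsilon R_0$, where $R_0=R/(a,b)$. The ideal $\epsilon R_0$ has square zero, so every finitely generated projective module is extended from a projective $R$-module $F$. A differential on it has the form $d+\epsilon N$, where $d^2=W$ and $N$ is a closed even endomorphism of $F|_D$. The morphism complexes are those of \eqref{eq:ext}, twisted by $N$. Lemma \ref{lem:residue} now identifies the split closures.
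\end{proof}

\begin{rmk}
Equation \eqref{eq:orient} is the reason why $a$ and $b$ have equal weights. In particular, for $r\geq3$ the node $ab=0$ has no equivariant smoothing.
\end{rmk}

\section{Homological mirror symmetry}\label{sec:hms}
\subsection{Discs and annuli}
Let $\Proj_r$ be the orbifold line obtained by gluing $\Spec\Lambda[t]$ to $\cA_r$ along $t=a^{-r}$. The following descriptions are standard \cite{DK18,STZ14}. We include the argument in order to keep track of the linking arcs.

\begin{lem}\label{lem:models}
\begin{enumerate}[label=(\roman*)]
\item For a disc with stops $q_j$, $j\in\Znum/r$, we have $\cW\simeq\MF(\cA_r,a^r)$, with $\ell_{q_j}\mapsto\Lambda_j$.
\item For an annulus with one free circle $p$ and one stop on the other circle, we have $\cW\simeq\Perf\Lambda[t]$. An arc starting on $p$ and crossing the annulus is the free module, $t$ is the chord going once around $p$, and the linking arc is the skyscraper at $t=0$ up to shift.
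\item If we add stops $q_j$, $j\in\Znum/r$, to $p$, then $\cW\simeq\Perf\Proj_r$. Removing them corresponds to restriction to $\Spec\Lambda[t]$. Moreover $\ell_{q_j}\mapsto\Lambda_j$, up to a shift independent of $r$ and $j$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is the model for a polygon in \cite{DK18}. Part (ii) follows from \ref{W1}, applied to a single arc.

For (iii), cut the annulus by $r+1$ arcs starting on $p$ into discs with one stop each. By \ref{W1}, their endomorphism algebra is the path algebra of the quiver consisting of two parallel paths of lengths $1$ and $r$. This is the algebra of the tilting bundle $\mathcal O\oplus\mathcal O(1)\oplus\dots\oplus\mathcal O(r)$ on $\Proj_r$, where $\mathcal O(1)$ is the line bundle of the orbifold point. The linking arcs are the cones of the arrows, and hence correspond to the simple sheaves at $t=0$ and $a=0$. The quotient by the latter is $\Perf\Lambda[t]$. Its coordinate and the chord in (ii) generate the same polynomial ring and vanish at the same point, so they agree after rescaling.

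It remains to check the direction of the numbering in (i) and (iii). There is a boundary chord from $\ell_{q_j}$ to $\ell_{q_{j+1}}$, and for $r\geq3$ there is no morphism in the other direction. This matches our indexing of the $\Lambda_j$. For $r\leq2$ there is nothing to check. The starting point of the numbering can be changed by tensoring with a line bundle.
\end{proof}

\subsection{A single symplectic component}
Let $\Sigma$ be a connected marked surface with a free circle $p$ and at least one other boundary circle. Choose an embedded arc $\gamma$ from $p$ to another circle, and let $t$ be its endomorphism going once around $p$. Define
\[
\rho_p:\cW(\Sigma)\to\Perf\Lambda[t^{\pm1}],\qquad
\rho_p(X)=\hom(\gamma,X)\otimes_{\Lambda[t]}\Lambda[t^{\pm1}].
\]
The element $t$ annihilates chords on the other circles. So if $X$ is an arc equal to or disjoint from $\gamma$, then $\rho_p(X)$ is free, with one generator for each end of $X$ on $p$. Such arcs generate $\cW(\Sigma)$. It follows that $\rho_p$ does take perfect values, and that it commutes with removing stops.

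The functor $\rho_p$ does not depend on $\gamma$, up to isomorphism. For two disjoint choices, the two short chords between them on $p$ compose to $t$ in either order. They therefore commute with $t$ and become invertible with it. If two choices $\gamma,\gamma'$ intersect, follow $\gamma'$ from $p$ up to the intersection point which comes last along $\gamma$, and then follow $\gamma$. This gives a choice which can be made disjoint from $\gamma'$ and meets $\gamma$ less often, so induction applies.

\begin{lem}\label{lem:descent}
Choose some free circles of $\Sigma$, leaving out at least one boundary circle. Form $\Sigma^+$ by adding stops to some of the chosen circles and gluing the others together in pairs. Then $\cW(\Sigma^+)$ is the limit category whose objects consist of:
\begin{enumerate}[label=(\roman*)]
\item an object $X$ of $\cW(\Sigma)$;
\item for each circle $p$ which receives $r$ stops, an object $F_p$ of $\Perf\cA_r$ and a quasi-isomorphism $\rho_p(X)\simeq F_p|_{a\neq0}$ over $t=\lambda a^{-r}$;
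\item for each glued pair $p,p'$, a quasi-isomorphism $\rho_p(X)\simeq\rho_{p'}(X)[1]$ over $tt'=\lambda$.
\end{enumerate}
Each of the constants $\lambda\in\Lambda^*$ may be prescribed arbitrarily. The functor $\hom(\ell_q,-)$ is $\hom(\ell_q,X)$ at an old stop, and is $\hom(\Lambda_j,F_p)$, up to a fixed shift, at the $j$-th new stop on $p$. If no circles are glued, the projection to $\cW(\Sigma)$ is stop removal.
\end{lem}
\begin{proof}
Join the chosen circles by disjoint arcs $\gamma_p$ to a circle that was left out. A regular neighbourhood $N_p$ of $p\cup\gamma_p$ is cut off from $\Sigma$ by a single arc. It is an annulus as in Lemma \ref{lem:models}(ii). Let $\Sigma^\circ$ be what remains after removing all the $N_p$. By \ref{W2},
\begin{equation}\label{eq:cut}
\Mod\cW(\Sigma)\simeq\Mod\cW(\Sigma^\circ)\times_{\prod_p\Mod\Lambda}\prod_p\Mod\Lambda[t].
\end{equation}
Here each $\Mod\Lambda[t]$ maps to $\Mod\Lambda$ by the derived fibre at $t=0$, up to shift. The projection of \eqref{eq:cut} to the factor indexed by $p$ is $\hom(\gamma_p,-)$, and inverting $t$ turns it into $\rho_p$.

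Cut $\Sigma^+$ along the same arcs. If $p$ receives $r$ stops, then Lemma \ref{lem:models}(iii) replaces its factor in \eqref{eq:cut} by $\Mod\Perf\Proj_r$. Zariski descent gives
\[
\Mod\Perf\Proj_r\simeq\Mod\Lambda[t]\times_{\Mod\Lambda[t^{\pm1}]}\Mod\Perf\cA_r ,
\]
and the fibre at $t=0$ depends only on the first factor. So the effect on \eqref{eq:cut} is to add the data (ii). Rescaling $a$ changes $\lambda$ at will.

If $p$ and $p'$ are glued, then $N_p\cup N_{p'}$ is an annulus with one stop on each side. The two factors in \eqref{eq:cut} are replaced by $\Mod\Perf\Proj^1$, which maps to $(\Mod\Lambda)^2$ by the fibres at $0$ and $\infty$. Cover $\Proj^1$ by two affine lines, with coordinates satisfying $tt'=\lambda$. The structure sheaf corresponds to an arc which runs backwards along $\gamma_{p'}$ and then forwards along $\gamma_p$. Hence the first chart reproduces the factor of $p$, and the second reproduces the factor of $p'$ after a shift. Descent now adds the data (iii).

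This proves the analogue of the lemma for all modules. Every projection from the limit is induced by restriction to affine charts. Its right adjoint is induced by direct image from those charts, since the direct image from a chart has zero derived fibre at the omitted point. These right adjoints preserve direct sums, so the projections preserve compact objects. Conversely, an object of a finite limit is compact if all its components are. Passing to compact objects gives the asserted description of $\cW(\Sigma^+)$.

The old linking arcs lie in $\Sigma^\circ$, and the new ones are described by Lemma \ref{lem:models}(iii). That lemma also identifies restriction to $\Spec\Lambda[t]$ with stop removal.
\end{proof}

\begin{prop}\label{prop:single}
For every symplectic component $\Sigma$ of $M$, there is a quasi-equivalence
\[
\cW(\Sigma,S\cap\partial\Sigma)\simeq\MF(Y_\Sigma)
\]
which takes $\hom(\ell_q,-)$ to the component of $\res$ indexed by $q$, for every $q\in S\cap\partial\Sigma$.
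\end{prop}
\begin{proof}
It suffices to match these functors up to a shift which is the same for all $q$, since we can compose the equivalence with a shift. For a disc, use Lemma \ref{lem:models}(i) and Kn\"orrer periodicity.

Otherwise, cut $\Sigma$ along $g$ circles and forget the stops, to obtain $P_n$ with $n=2g+d\geq2$. Label its boundary circles in accordance with the choice of legs in Definition \ref{def:mirror}. Let $\Phi:\cW(P_n)\to\MF(X_n)$ be the equivalence of Section \ref{sec:mirror}.

We claim that $\Phi$ takes $\rho_{p_j}$ to restriction to $U_j$, up to rescaling $t$. Compute $\rho_{p_j}$ with the arc $\gamma=L_{j+1}$, whose image restricts to $K$ on $U_j$. For $n\geq3$, both $\gamma$ and $\Phi(\gamma)$ have endomorphism ring $\Lambda[x,y]/(xy)$. Any automorphism of this ring permutes and rescales $x$ and $y$. The chord around $p_j$ factors through $L_j$, so its image vanishes on $U_{j+1}$. It therefore restricts to a non-zero multiple of $t$ on $U_j$. For $n=2$ this holds by definition. Restriction thus induces a natural map
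\[
\rho_{p_j}(X)\longrightarrow\hom_{U_j}\big(K,\Phi(X)|_{U_j}\big).
\]
It is a quasi-isomorphism for $X=L_{j+1}$. For $X=L_i$ with $i\neq j,j+1$, both sides vanish. These $n-1$ arcs cut $P_n$ into a disc, so they generate, and the claim follows.

Now apply Lemma \ref{lem:descent} twice. First restore the stops on one boundary circle of $\Sigma$, which is allowed because $n\geq2$. The functors $\rho_p$ for the other circles are still computed in $\cW(P_n)$, since they commute with stop removal. Then, leaving out the circle just treated, restore all other stops and reglue the $g$ pairs of circles.

The result expresses $\cW(\Sigma,S\cap\partial\Sigma)$ as a limit of $\MF(X_n)$ and one category $\Perf\cA_{r_i}$ for each boundary circle, glued along the legs. Choose the constants $\lambda$ to cancel the rescalings in the claim. Kn\"orrer periodicity turns $\Perf\cA_{r_i}$ into the category of the corresponding branch of \eqref{eq:node}. It turns the shift in Lemma \ref{lem:descent}(iii) into the exchange of $u$ and $v$. The limit is therefore $\MF(Y_\Sigma)$, and Lemma \ref{lem:descent} identifies the functors $\hom(\ell_q,-)$.
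\end{proof}

\subsection{The closed surface}
\begin{thm}\label{thm:main}
For every closed connected oriented log symplectic surface $M$ with $Z\neq\emptyset$ and every marking $S$, there are quasi-equivalences
\[
D^\pi\cF^{\red}(M,S)\simeq\MF(Y,W),\qquad D^\pi\cF(M,S)\simeq\MF(Y^{\log},W).
\]
The first takes the crossing functor $s$ to $\res$, and the second is induced by the first.
\end{thm}
\begin{proof}
Let $\cC\subset\Mod\cW(\tM)$ consist of the modules which take values in $\Vect$. It is split-closed and triangulated. It contains every unobstructed closed curve, since such a curve meets each generating arc in finitely many points. Evaluation on the arcs $E_q$ extends $s$ to $\cC$.

We first compare $\cC$ with the branes. Since $\cW(\tM)$ is smooth, every $X\in\cC$ is perfect, and so its endomorphism ring is finite-dimensional. By \ref{W3}, the twisted complex $X\oplus X[1]$ is a direct sum of arcs and closed curves. As $\tM$ has no stops, an arc is either zero or has an infinite-dimensional endomorphism ring. So only closed curves occur. A small Hamiltonian perturbation makes them transverse to the $E_q$, and they are then lifts of branes by Proposition \ref{prop:unfold}(iii). Thus $X\oplus X[1]$ lies in $\cF^{\red}(M,S)$ up to quasi-isomorphism. With Lemma \ref{lem:residue}, this gives
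\begin{equation}\label{eq:geom}
D^\pi\cF^{\red}(M,S)\simeq\cC,\qquad D^\pi\cF(M,S)\simeq\cC[s].
\end{equation}

Next, cut $\tM$ along the $E_q$. By Proposition \ref{prop:unfold}(ii) and \ref{W2},
\[
\Mod\cW(\tM)\simeq\Mod\cW(M_+,S)\times_{(\Mod\Lambda)^S}\Mod\cW(M_-,S).
\]
The arcs in $M_+$ and $M_-$ generate $\cW(\tM)$. So a module takes values in $\Vect$ exactly when both of its restrictions do. Every boundary circle of $M_\pm$ carries a stop, so $\cW(M_\pm,S)$ is smooth and proper. Its modules with values in $\Vect$ are therefore exactly the perfect ones, and
\[
\cC\simeq\cW(M_+,S)\times_{\Vect^S}\cW(M_-,S).
\]
The projection to $\Vect^S$ is $s$. The functor from the first factor is $(\hom(\ell_q,-))_q$. The functor from the second is $(\hom(\ell_q,-)[1])_q$, because the two sides of $E_q$ in the oriented surface $\tM$ induce opposite orientations on it.

Apply Proposition \ref{prop:single} to every component, and compose with the shift on the negative ones. By Proposition \ref{prop:B}, we obtain
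\[
\cC\simeq\MF(Y_+)\times_{\Vect^S}\MF(Y_-)\simeq\MF(Y),
\]
and this takes $s$ to $\res$. Consequently $\cC[s]\simeq\MF(Y)[\res]\simeq\MF(Y^{\log})$. Together with \eqref{eq:geom}, this proves the theorem.
\end{proof}

\begin{cor}\label{cor:ext}
Let $\alpha,\beta$ be branes with zero residues, and let $F_\alpha,F_\beta\in\MF(Y)$ be their mirrors. Their log Floer cohomology is
\[
HF^*(\alpha,\beta)\cong\Ext^*_Y(F_\alpha,F_\beta)\oplus\Ext^{*-1}_D(F_\alpha|_D,F_\beta|_D).
\]
\end{cor}
\begin{proof}
For zero residues, \eqref{eq:ext} is a direct sum of complexes.
\end{proof}

\begin{cor}\label{cor:radko}
Up to quasi-equivalence, $D^\pi\cF(M,S)$ depends only on the bipartite graph of $M$, the genera of its vertices and the numbers $r_i$. It does not depend on the modular periods or the regularised volume.
\end{cor}
\begin{proof}
The construction of $Y^{\log}$ uses only these data.
\end{proof}

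\begin{ex}\textbf{The torus.}
Let $Z\subset T^2$ consist of $k$ parallel essential circles, where $k$ is necessarily even. Each annulus exchanges $u$ and $v$ once, so these exchanges cancel, and $Y=C\times\Aff^2$ for a cycle $C$ of $k$ orbifold projective lines. After Kn\"orrer periodicity, the mirror objects are $2$-periodic complexes of vector bundles on $C$.

Let $\alpha$ be embedded of rank one and cross each circle once. Then $F_\alpha$ is indecomposable, and its fibre at each node is one-dimensional. On an orbifold line every complex is a sum of shifted vector bundles and torsion sheaves. So on each component, $F_\alpha$ is a shifted line bundle plus torsion away from the nodes. The torsion would split off, so $F_\alpha$ is a shifted line bundle. Its weight at a node records where $\alpha$ crosses the corresponding circle. Corollary \ref{cor:ext} reads
\[
HF^*(\alpha,\alpha)\cong H^*(C,\mathcal O_C)\oplus\epsilon\Lambda^k ,
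\]
which is the mirror form of the computation of log de Rham cohomology in \cite{KL22}.
\end{ex}

\begin{ex}\textbf{The sphere.}
Let $Z\subset S^2$ be the equator, with $r$ marked points. Both components are discs. Omitting the Kn\"orrer variables, the mirror is the single chart
\[
\big[\Spec\Lambda[a,b,\epsilon]/(ab,a\epsilon,b\epsilon)\,\big/\,\mu_r\big],\qquad W=a^r+b^r .
\]
For $r=1$, the unfolding is a plane and both categories vanish. For $r=2$, it is a cylinder whose core is a great circle through the marked points. Correspondingly, $\MF(Y)\simeq\Vect\times_{\Vect^2}\Vect$ is the category of local systems of finite rank on a circle.
\end{ex}

\section{Outlook}
Our results concern surfaces. They do not settle the question of \cite{KL22} for generalized complex manifolds, where type change first occurs in dimension four.

They do suggest a statement for log symplectic manifolds of higher dimension whose degeneracy locus has compact leaves. The mirror should be a normal crossing union of the mirrors of the symplectic components, glued along the mirrors of the leaves, with an odd line attached along the double locus. Our proof does not extend directly, since \ref{W3} is special to surfaces.

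Corollary \ref{cor:radko} shows that the continuous invariants in Radko's classification can only be recovered from additional structure on the category. A natural candidate for the periods is the modular flow, which rotates the markings along $Z$.

\appendix
\section{Patching matrix factorisations along a node}
Let $R_0=\Lambda[u,v]$, $R_+=R_0[a]$ and $R_-=R_0[b]$, and put $R=R_+\times_{R_0}R_-=R_0[a,b]/(ab)$. Take the $\mu_r$-action and the potential from \eqref{eq:node}. All modules and maps below are equivariant.

\begin{lem}\label{lem:patch}
Restriction is a quasi-equivalence $\MF(R)\to\MF(R_+)\times_{\MF(R_0)}\MF(R_-)$.
\end{lem}
\begin{proof}
Tensor the exact sequence $0\to R\to R_+\oplus R_-\to R_0\to0$ with the complex of all $R$-linear maps between two factorisations, and take invariants. The result is exact, so the functor is fully faithful. Its source is split-closed, so it remains to show that every object $(F_+,F_-,f)$ of the fibre product is a summand of an object in the image.

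After adding the shift of this object to itself, we may assume that $F_\pm$ are actual factorisations rather than formal summands. Then $f:G_+\to G_-$ is a homotopy equivalence between their restrictions to $R_0$.

For a projective $\Znum/2$-graded module $V$, let $C(V)=V\oplus V[1]$ be the contractible factorisation with maps $1$ and $W$. There is a canonical closed surjection $C(G_-)\to G_-$. Together with $f$, it gives a surjective homotopy equivalence $G_+\oplus C(G_-)\to G_-$. Its kernel $J$ is projective and contractible, so the surjection splits as a map of factorisations:
\[
G_+\oplus C(G_-)\cong G_-\oplus J .
\]
The identity of $J$ is null-homotopic, and hence $J\oplus J[1]\cong\cone(\mathrm{id}_J)$. This cone is of the form $C(V)$. Every factorisation $C(V)$ over $R_0$ lifts to the contractible factorisation $C(V\otimes_{R_0}R_\pm)$ over $R_\pm$.

Thus, after adding the shift once more and adding contractible summands to $F_\pm$, we may assume that $f$ is a strict isomorphism. By Milnor patching \cite[Section 2]{Mil71}, the module $F_+\times_f F_-$ is finitely generated and projective over $R$, and it restricts to $F_\pm$. The group actions and the differentials agree over $R_0$, so they patch as well. This is the required factorisation.
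\end{proof}

\end{document}
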